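\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,cmll,proof}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Sr{\mathcal{S}}
\newcommand\Rr{\mathcal{R}}
\newcommand\Pol{\mathcal{P}}
\newcommand\Lc{\mathcal{L}}
\newcommand\DiLL{\mathsf{DiLL}}
\newcommand\MALL{\mathsf{MALL}}
\newcommand\BSLL{\mathsf{B}_{\Sr}\mathsf{LL}}
\newcommand\DB{\mathsf{DB}_{\Sr}\mathsf{LL}}
\newcommand\DBp{\mathsf{DB}_{\Sr}\mathsf{LL}^{+}}
\newcommand\w{\mathsf{w}}
\newcommand\ct{\mathsf{c}}
\newcommand\der{\mathsf{d}}
\newcommand\p{\mathsf{p}}
\newcommand\bw{\bar{\mathsf{w}}}
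\newcommand\bc{\bar{\mathsf{c}}}
\newcommand\bd{\bar{\mathsf{d}}}
\newcommand\cut{\mathsf{cut}}
\newcommand\inv{\mathsf{inv}}
\newcommand\sub{\mathsf{sub}}
\newcommand\zero{\mathsf{zero}}
\newcommand\id{\mathsf{id}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\ga[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\fm[1]{\Rr\langle #1\rangle}
\newcommand\lto{\leadsto}

\title[Cut elimination for graded differential linear logic]
{Cut Elimination for Graded Differential Linear Logic over an Arbitrary Semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graded differential linear logic indexes the exponentials of differential linear logic by the elements of a semiring. Breuvart, Kerjean and Mirwasser proved cut elimination for a promotion-free version, under an additive splitting assumption, and left open the combination of promotion with indexed (co)dereliction. We remove the assumption and add promotion. We then study the full calculus, where dereliction and codereliction have grade~$1$ and proofs can be summed. It has a strongly normalising cut elimination over every semiring. We prove that its cuts can be eliminated without changing the meaning of proofs if and only if any two infinite grades lie above the square of an infinite grade. In that case one confluent procedure is sound for all models of differential linear logic with rational coefficients. The splitting conditions considered so far are neither necessary nor sufficient.
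\end{abstract}

\maketitle

\section{Introduction}

Graded logics and differential linear logic refine the exponential of linear logic~\cite{Gir87} in two ways. The former record how much a hypothesis is used, and the latter differentiates a proof with respect to it. This paper is about cut elimination for their union.

\subsection{Historical context}
Indexed exponentials go back to bounded linear logic~\cite{GSS92}. In the graded logic $\BSLL$~\cite{BGMZ14,GS14,BP15} the indices form an ordered semiring $\Sr$: contraction adds them and promotion multiplies them. Differential linear logic $\DiLL$~\cite{ER06,Ehr18} adds coweakening, cocontraction and codereliction to linear logic. Its normalisation in the presence of promotion is studied in~\cite{Pag09,Gim11,PT17}.

Breuvart, Kerjean and Mirwasser~\cite{BKM26} combined the two in a logic $\DB$. It has two rules $\der_I$ and $\bd_I$ which raise the grade of a $\wn$-formula and of a $\oc$-formula; for grades that are differential operators, they solve an equation and apply an operator. The main syntactic theorem of~\cite{BKM26} is that $\DB$ enjoys cut elimination when the monoid $(\Sr,+,0)$ is additive splitting. This logic has no promotion, and its dereliction and codereliction act on separate, ungraded connectives.

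Reduction steps for promotion are proposed in~\cite[Section~3.3]{BKM26}, assuming also that $\Sr$ is multiplicative splitting and has no zero divisors. Three questions are left open there and in~\cite[Section~3.4]{BKM26}: how to treat $\der_I$ and $\bd_I$ together with promotion, whether the reduction terminates and is confluent, and when the relational models validate the interaction of cocontraction with promotion.

\subsection{Contributions}
We first show that no algebraic assumption is needed for the calculus of~\cite{BKM26}.
\begin{itemize}
\item The logic $\DB$ over any commutative monoid, and its extension by promotion over any semiring, have a strongly normalising and confluent cut elimination. It creates no sums and preserves the interpretation of the underlying $\DiLL$ proof (Theorem~\ref{thm:original}).
\end{itemize}
The problem is harder for the full calculus $\DBp$, where dereliction and codereliction have grade $1$ and so interact with all the other exponential rules. This calculus needs the zero proof and sums, as $\DiLL$ does. Every sequent is then provable, and the content of a cut elimination theorem lies in what it preserves.
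\begin{itemize}
\item Over any semiring, $\DBp$ has a strongly normalising non-deterministic cut elimination, which is confluent once its choices are fixed (Theorem~\ref{thm:sn}). In the relational models, a proof is the union of its normal forms. If each grade has finitely many grades below it, one normal form suffices for all these models (Theorem~\ref{thm:rel}).
\end{itemize}
One would like a single normal form to suffice over every semiring. This is false, and our main result gives the exact condition. Call a grade \emph{infinite} if it lies above all the integers $1+\dots+1$.
\begin{itemize}
\item Suppose that for all infinite $x,y$ there is an infinite $z$ with $z^2\le x$ and $z^2\le y$. Then a strongly normalising and confluent procedure eliminates cuts and preserves the interpretation in every model of $\DiLL$ with rational coefficients. Otherwise, some proof is not even observationally equivalent to a cut-free one (Theorem~\ref{thm:main}).
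\end{itemize}
The condition holds in all finite semirings and in all semirings without infinite grades. It fails in a semiring satisfying every hypothesis on semirings listed in~\cite[Section~3]{BKM26} (Corollary~\ref{cor:counter}). Along the way we answer the question on relational models (Proposition~\ref{prop:third}).

\subsection{Outline}
Section~\ref{sec:logic} presents the calculi. Section~\ref{sec:cut} defines the reduction, proves termination and confluence, and treats $\DB$. Section~\ref{sec:rel} studies the relational models, and Section~\ref{sec:exact} proves the criterion. The conclusion discusses related work and the origin of the techniques we use.

\section{Graded differential linear logic and its indices}\label{sec:logic}

\subsection{Finite and infinite grades}
A \emph{grading semiring} is a semiring $\Sr$, not necessarily commutative, with a preorder for which the sum and the product are monotone and $0$ is a least element. In particular $x\le x+y$. Every semiring is a grading semiring for its \emph{natural} preorder, in which $x\le y$ when $y=x+x'$ for some $x'$. This is the preorder used in~\cite{BKM26} and in our examples.

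We write $n$ for the sum of $n$ copies of $1$, and put
\[ \fl{x}:=\sup\{n\in\N\mid n\le x\}\in\N\cup\{\infty\}. \]
The grade $x$ is \emph{infinite} if $\fl x=\infty$, and \emph{finite} otherwise. The map $\fl{\cdot}$ is monotone and, with $0\cdot\infty=0$,
\begin{equation}\label{eq:floor}
\fl x+\fl y\le\fl{x+y},\qquad \fl x\fl y\le\fl{xy}.
\end{equation}
If $n+1\le n$ holds in $\Sr$, then $n$ is infinite. Hence $\fl n=n$ whenever $n$ is a finite grade.

\begin{defi}
A grading semiring has the \emph{square root property} if, for all infinite $x$ and $y$, there is an infinite $z$ such that $z^2\le x$ and $z^2\le y$.
\end{defi}

An infinite $z$ satisfies $nz\le z^2$ for all $n$, and in particular $z\le z^2$. The property thus extends by induction to any non-empty finite family of infinite grades.

\begin{exa}\label{exa:root}
The property is vacuous in $\N$, $\N[T]$ and $\mathbb R_{\ge0}$. It holds in $\N\cup\{\infty\}$, with $z=\infty$. It holds with $z=n$ as soon as some integer $n$ is infinite, which covers finite semirings, additively idempotent semirings and rings. One such semiring is $\{0,1,\omega\}$ with $1+1=\omega$. It is not additive splitting (see Definition~\ref{def:res}), because of the equation $1+1=\omega+\omega$.
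\end{exa}

\subsection{Formulas and proofs}
The formulas of $\DBp$ are
\[ A,B::=X\mid X^\bot\mid\mathbf 1\mid\bot\mid\mathbf 0\mid\top\mid A\otimes B\mid A\parr B\mid A\oplus B\mid A\with B\mid\oc_xA\mid\wn_xA\qquad(x\in\Sr), \]
with $(\oc_xA)^\bot=\wn_xA^\bot$. Those of the form $X$, $\mathbf 1$, $\mathbf 0$, $A\otimes B$, $A\oplus B$, $\oc_xA$ are \emph{positive}. The size of a formula ignores its grades. We write $\wn_{\vec s}\,\Gamma$ for a list $\wn_{s_1}A_1,\dots,\wn_{s_n}A_n$, and $t\vec s$ for $(ts_1,\dots,ts_n)$.

The rules are those of one-sided $\MALL$, with cut and atomic axioms, together with the following ones, where $\lambda$ is a positive rational number.
\[
\infer[\w]{\vdash\Gamma,\wn_0A}{\vdash\Gamma}\qquad
\infer[\ct]{\vdash\Gamma,\wn_{x+y}A}{\vdash\Gamma,\wn_xA,\wn_yA}\qquad
\infer[\der]{\vdash\Gamma,\wn_1A}{\vdash\Gamma,A}\qquad
\infer[\der_I]{\vdash\Gamma,\wn_yA}{\vdash\Gamma,\wn_xA & x\le y}
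\]
\[
\infer[\bw]{\vdash\oc_0A}{}\qquad
\infer[\bc]{\vdash\Gamma,\Delta,\oc_{x+y}A}{\vdash\Gamma,\oc_xA & \vdash\Delta,\oc_yA}\qquad
\infer[\bd]{\vdash\Gamma,\oc_1A}{\vdash\Gamma,A}\qquad
\infer[\bd_I]{\vdash\Gamma,\oc_yA}{\vdash\Gamma,\oc_xA & x\le y}
\]
\[
\infer[\p_t]{\vdash\wn_{t\vec s}\,\Gamma,\oc_tA}{\vdash\wn_{\vec s}\,\Gamma,A}\qquad
\infer[\zero]{\vdash\Gamma}{}\qquad
\infer[+]{\vdash\Gamma}{\vdash\Gamma & \vdash\Gamma}\qquad
\infer[\lambda]{\vdash\Gamma}{\vdash\Gamma}
\]
Proofs are finite, and we write them as terms, such as $\bc(\pi_1,\pi_2)$. The empty sum is $\zero$ and the empty cocontraction is $\bw$. Sequents are lists, rules may act at any position, and exchange is a rule which we leave implicit. Identities are derived by expansion, with $\id_{\oc_xA}:=\p_x(\der(\id_A))$. To multiply on the other side in $\p_t$, replace $\Sr$ by its opposite semiring. The scalars $\lambda$ are used only in Section~\ref{sec:exact}.

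The logic $\DB$ of~\cite{BKM26} differs as follows. It has none of the last four rules, it has axioms on all formulas, and its rules $\der$ and $\bd$ introduce two additional connectives $\wn A$ and $\oc A$ which have no other rule. It makes sense for any commutative monoid $\Sr$.

\begin{rem}
Once $\der$ has grade $1$, the rule $\zero$ is unavoidable, since $\cut(\bd_I(\bw),\der(\id_X))$ proves $\vdash X$. Sums arise from the product rule, as in $\DiLL$, but also from the grades. For $\Sr=\N$, the relation
\[ \oc_1X\otimes\oc_1X\xrightarrow{\ \bc\ }\oc_2X\xrightarrow{\ \ct\ }\oc_1X\otimes\oc_1X \]
sends the pair of multisets $([a],[b])$ to both $([a],[b])$ and $([b],[a])$. A reduction which selects one splitting of $1+1=1+1$ keeps only one of them.
\end{rem}

\subsection{Models of \texorpdfstring{$\DiLL$}{DiLL}}\label{ssec:models}
By a \emph{model of $\DiLL$} we mean a categorical model with promotion in the sense of~\cite[Section~2]{Ehr18}, with finite products and with coefficients in $\Q_{\ge0}$. Composition is written in diagrammatic order. We use only the following facts. Such a category is a model of classical linear logic; in particular, weakening a context formula commutes with promotion. Composition and tensor are bilinear. Finally:
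\begin{enumerate}
\item[(E1)] $(\oc A,\ct,\w,\bc,\bw)$ is a commutative and cocommutative bialgebra, and
\[ \bw;\der=0,\quad\bd;\w=0,\quad\bd;\der=\id,\quad
\bd;\ct=\bd\otimes\bw+\bw\otimes\bd,\quad\bc;\der=\der\otimes\w+\w\otimes\der. \]
\item[(E2)] Precomposing a context formula with $\bw$ or $\bc$ commutes with promotion.
\item[(E3)] (Chain rule.) Precomposing a context formula of $\p(\rho)$ with $\bd$ gives $\bc(\bd(\rho'),\p(\rho''))$, with the remaining contexts contracted. Here $\rho'$ and $\rho''$ are $\rho$ precomposed at that formula with $\bd$ and with $\bw$.
\end{enumerate}
Sets and relations, with finite multisets, form such a model, where positive scalars act trivially.

\section{A cut elimination procedure with promotion}\label{sec:cut}

In~\cite{BKM26}, the rules $\der_I$ and $\bd_I$ are pushed upwards before any cut is reduced, and promotion blocks this move. We do not move them. We decompose the proof of the $\oc$-side of a cut, and transform the $\wn$-side by a rule which allows an arbitrary change of grades.

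\subsection{Two auxiliary rules}
The \emph{inversion} and \emph{substitution} rules act on a finite, possibly empty, set $M$ of \emph{marked} occurrences:
\[
\infer[\inv]{\vdash\Delta,(B_{o(l)})_{l\in L},(\wn_{x_i}B_{o(i)})_{i\in I}}{\vdash\Delta,(\wn_{z_a}B_a)_{a\in M}}
\qquad
\infer[\sub]{\vdash\Delta,(\wn_{z_a\vec s}\,\Gamma)_{a\in M}}{\vdash\wn_{\vec s}\,\Gamma,A & \vdash\Delta,(\wn_{z_a}A^\bot)_{a\in M}}
\]
In $\inv$, the finite sets $L$ and $I$ index the \emph{linear outputs} and the \emph{exponential outputs}, and $o:L\sqcup I\to M$ gives the \emph{origin} of each output. No relation is required between the $x_i$ and the $z_a$.

If grades are ignored, $\inv$ stands for the cut of each marked occurrence against a cocontraction of identities, one for each of its exponential outputs, and of coderelicted identities, one for each of its linear outputs. Thus it replaces a variable by a sum of variables and differentiates. The proof $\sub(\pi,\rho)$ stands for the cut of each marked occurrence against the promotion of $\pi$.

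The rules other than $\cut$, $\inv$ and $\sub$ are called \emph{ordinary}. A proof is \emph{cut-free} if all its rules are ordinary.

\subsection{Definition of the reduction}
We use two conventions. First, $\ga\theta$ is $\theta$ followed by the rules $\w$, $\ct$, $\der_I$, $\bd_I$, in a fixed order, which restore the conclusion of the redex: the copies of each $\wn$-formula are contracted, a $\wn$-formula with no copy is introduced by $\w$, and the grades are raised.

Second, let $r$ be an ordinary rule, other than a promotion, in which no cut or marked occurrence is principal. To \emph{commute} with $r$ is to apply the cut or auxiliary rule to the premises containing these occurrences, and then to apply $r$. Outputs follow their origins. If $r$ has no premise, the result is $r$ with the new conclusion. The rules $\zero$, $+$, $\lambda$ and exchange have no principal formula.

The steps fall into three groups. A step applies only when the rules it inspects are ordinary, and it may be performed anywhere in a proof.

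\subsubsection*{Group 1: cuts} Consider $\cut(\pi,\rho)$, where $\pi$ contains the positive cut formula $P$.
\begin{enumerate}
\item[(C1)] If $P$ is a side formula of the last rule of $\pi$, commute. This rule is not a promotion, since $P$ is not a $\wn$-formula.
\item[(C2)] If $\pi$ is an axiom, the reduct is $\rho$.
\item[(C3)] If $\pi$ ends with a rule $\mathbf 1$, $\otimes$ or $\oplus$ introducing $P$, inspect the last rule of $\rho$, which cannot be a promotion. If it introduces $P^\bot$, perform the usual step of $\MALL$, which leaves only cuts on smaller formulas. Otherwise commute with it.
\item[(C4)] If the last rule of $\pi$ has $P=\oc_xA$ as principal formula, then
\begin{align*}
\cut(\bw,\rho)&\lto\inv_{\emptyset}(\rho), &
\cut(\bc(\pi_1,\pi_2),\rho)&\lto\cut(\pi_1,\cut(\pi_2,\inv_{x_1,x_2}(\rho))),\\
\cut(\bd(\pi_1),\rho)&\lto\cut(\pi_1,\inv_{\mathrm{lin}}(\rho)), &
\cut(\bd_I(\pi_1),\rho)&\lto\cut(\pi_1,\inv_{x_1}(\rho)),\\
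\cut(\p_x(\pi_1),\rho)&\lto\sub(\pi_1,\rho).
\end{align*}
Only $P^\bot$ is marked. The subscripts list the outputs: none, one linear output, or exponential outputs whose grades are those of the formulas $\oc_{x_i}A$ proved by the $\pi_i$.
\end{enumerate}
The premises of a new cut on a smaller formula are reordered according to its polarity.

\subsubsection*{Group 2: substitutions} Consider $\sub(\pi,\rho)$.
\begin{enumerate}
\item[(S1)] If the last rule of $\rho$ is not a promotion and has no marked principal formula, commute.
\item[(S2)] If $\rho$ is $\w(\rho_0)$, $\ct(\rho_0)$ or $\der_I(\rho_0)$ with a marked principal formula, the reduct is $\ga{\sub(\pi,\rho_0)}$. The mark passes to the zero, two or one ancestors of that formula.
\item[(S3)] If $\rho=\der(\rho_0)$ with a marked principal formula, the reduct is the cut on $A$ between $\pi$ and $\sub(\pi,\rho_0)$, in which the other marks are kept.
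\item[(S4)] If $\rho=\p_t(\rho_0)$, the reduct is $\p_t(\sub(\pi,\rho_0))$.
\end{enumerate}

\subsubsection*{Group 3: inversions} Consider $\inv(\rho)$. In (I2)--(I5), the principal formula of the last rule of $\rho$ is a marked occurrence $a$.
\begin{enumerate}
\item[(I1)] If the last rule of $\rho$ is not a promotion and has no marked principal formula, commute.
\item[(I2)] If $\rho=\der_I(\rho_0)$, the reduct is $\inv(\rho_0)$, with the same outputs.
\item[(I3)] If $\rho=\w(\rho_0)$, let $\theta=\inv(\rho_0)$, where $a$ and its outputs are dropped. The reduct is $\zero$ if $a$ has a linear output, and $\ga\theta$ otherwise.
\item[(I4)] If $\rho=\der(\rho_0)$, define $\theta$ in the same way, so that $B_a$ occurs in its conclusion. If $a$ has two or more linear outputs, the reduct is $\zero$. If it has one, the reduct is $\ga\theta$, with $B_a$ as this output. If it has none, the reduct is $\sum_i\ga{\der(\theta)}$. Here $i$ ranges over the exponential outputs of $a$ with $1\le x_i$, and in the $i$th term $\wn_1B_a$ is a copy of the output $i$.
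\item[(I5)] If $\rho=\ct(\rho_0)$, let $a'$ and $a''$ be the contracted occurrences. A \emph{choice} $\kappa$ assigns each linear output of $a$ to $a'$ or to $a''$, and replaces each exponential output $i$ of $a$ by one of $a'$ and one of $a''$, with grades such that
\[ x_i'+x_i''\le x_i. \]
Put $\theta_\kappa=\ga{\inv(\rho_0)}$, with these outputs. The reduct is $\sum_{\kappa\in K}\theta_\kappa$, for any finite list $K$ of choices.
\item[(I6)] If $\rho=\p_t(\rho_0)$, a \emph{choice} $\kappa$ consists of a finite ordered set $J$, a map $\varphi:L\to J$, and grades $t_j$ and $u_{j,i}$ such that
\begin{equation}\label{eq:choice}
t_j=1\quad(j\in\varphi(L)),\qquad\sum_{j\in J}t_j\le t,\qquad\sum_{j\in J}t_ju_{j,i}\le x_i\quad(i\in I).
\end{equation}
Let $\eta_j=\inv(\rho_0)$, with linear outputs $\varphi^{-1}(j)$ and exponential outputs of grades $(u_{j,i})_{i\in I}$. Let $\eta_j'$ be $\bd(\eta_j)$ if $j\in\varphi(L)$, and $\p_{t_j}(\eta_j)$ otherwise. Put $\theta_\kappa=\ga{\bc((\eta_j')_{j\in J})}$. The reduct is $\sum_{\kappa\in K}\theta_\kappa$, for any finite list $K$ of choices.
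\end{enumerate}

Each reduct has the conclusion of its redex. In Group~2 this follows from the semiring laws and monotonicity. In (I6) it follows from~\eqref{eq:choice}; note that the copies of an unmarked context formula of grade $s$ in $\rho_0$ have total grade $\sum_jt_js\le ts$.

A \emph{policy} fixes the list $K$ as a function of the instance of $\inv$ and of the instance of $\ct$ or $\p_t$ above it.

\begin{rem}
The derived rule $\bc^\bot$ of~\cite[Section~3.3]{BKM26} is an inversion with two exponential outputs. With this reading, and up to commutations, the steps $\bc/\ct$, $\bc/\p$ and $\bw/\p$ given in~\cite{BKM26} are (C4) followed by (I5) or (I6) with a single choice. Splitting is used there to find a choice in which the inequalities are equalities. We do not require this.
\end{rem}

\subsection{Termination and confluence}

\begin{thm}\label{thm:sn}
Over any grading semiring, $\lto$ is strongly normalising and its normal forms are the cut-free proofs. For each policy, it is confluent.
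\end{thm}

\begin{proof}
A topmost non-ordinary rule has cut-free premises, so one of the steps applies to it. This identifies the normal forms.

Read a proof as a first-order term by forgetting all annotations, except the size $n$ of the cut formula in $\cut_n$ and of $A$ in $\sub_n$. The largest size never increases, so finitely many symbols suffice for all the reducts of a given proof. Order them by
\[ \text{ordinary symbols}<\inv<\cut_1<\sub_1<\cut_2<\sub_2<\cdots. \]
The associated lexicographic path order $\succ$ is well founded, closed under contexts, and puts each term above its proper subterms~\cite[Section~5.4]{BN98}. Moreover $f(\vec s\,)\succ g(\vec t\,)$ holds provided that $f(\vec s\,)\succ t_j$ for all $j$, and that either $f>g$, or $f=g$ and $\vec s\succ\vec t$ lexicographically.

Every reduct of a redex $f(\vec s\,)$ is built from proper subterms of the redex, from symbols smaller than $f$, and from occurrences of $f$ with lexicographically smaller arguments. Indeed, in (C1) and in the cases $\bc$ and $\bd_I$ of (C4), the first argument is replaced by a proper subterm. In the commutation of (C3) and in Group~2, the first argument is unchanged and the second is replaced by a proper subterm. In Group~3 the only argument is replaced by a proper subterm. The other non-ordinary symbols created are $\inv$, $\sub_{n-1}$ and $\cut_m$ with $m<n$ when $f=\cut_n$, and $\cut_n$ when $f=\sub_n$. By induction on the reduct, the redex lies above it for $\succ$. Strong normalisation follows.

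Fix a policy. A left-hand side is a non-ordinary rule together with at most two ordinary rules just above it. The left-hand sides are linear and mutually exclusive, and each determines its reduct. Two distinct redexes are therefore either disjoint, or one lies in a subproof which the other only moves, copies or erases. This gives local confluence, and Newman's lemma gives confluence.
\end{proof}

\subsection{The case of \texorpdfstring{$\DB$}{DBSLL}}
As in~\cite{BKM26}, let $U(\pi)$ be the proof of $\DiLL$ obtained by erasing the grades; the rules $\der_I$ and $\bd_I$ are erased too.

\begin{thm}\label{thm:original}
Consider $\DB$ over any commutative monoid, or $\DB$ with the rules $\p_t$ over any semiring. There is a strongly normalising and confluent procedure which rewrites each proof $\pi$ into a cut-free proof $\pi'$ of the same calculus and of the same sequent. The proofs $U(\pi)$ and $U(\pi')$ have the same interpretation in every model of $\DiLL$.
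\end{thm}

\begin{proof}
Treat the ungraded $\oc A$ as in (C3), with the principal step $\cut(\bd(\pi),\der(\rho))\lto\cut(\pi,\rho)$. No linear output is then ever created, and (S3) and (I4) never apply. Non-atomic axioms require three more steps.
\begin{itemize}
\item In (C3), if $\rho$ is an axiom, the reduct is $\pi$.
\item If $\rho$ is an axiom with a marked formula of grade $z$, then $\sub(\pi,\rho)\lto\p_z(\pi)$.
\item If $\rho$ is an axiom with a marked formula $\wn_zB$, then $\inv(\rho)\lto\ga\theta$, where $\theta$ is the cocontraction of one axiom $\vdash\wn_0B,\oc_0B^\bot$ for each output.
\end{itemize}
In (I5) take the single choice $x_i'=x_i''=0$. In (I6) take the single choice $J=\{*\}$, $t_*=t$, $u_{*,i}=0$. The rules $\zero$ and $+$ never appear, and without promotion the product of $\Sr$ is never used. The proof of Theorem~\ref{thm:sn} applies unchanged.

Extend $U$ by reading $\inv$ and $\sub$ as the cuts they stand for. Then (I3) and (I5) become bialgebra laws, and (I6) becomes (E2). Every other step becomes an equation of linear logic or an unfolding of the auxiliary rules.
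\end{proof}

Choosing the grade $0$ everywhere loses nothing here, because no dereliction can detect it. In $\DBp$ it does lose information, and the rest of the paper is about choosing $K$ well.

\section{Relational models of \texorpdfstring{$\DBp$}{the full calculus}}\label{sec:rel}

\subsection{Semirings of multiplicities}
We recall the conditions of~\cite[Section~3]{BKM26}.

\begin{defi}\label{def:res}
A \emph{resource semiring} is a semiring $\Rr$ which is
\begin{itemize}
\item \emph{positive}: $x+y=0$ implies $x=y=0$;
\item \emph{discrete}: $x+y=1$ implies $x=0$ or $y=0$;
\item \emph{additive splitting}: if $x_1+x_2=y_1+y_2$, some $2\times2$ matrix over $\Rr$ has row sums $x_1,x_2$ and column sums $y_1,y_2$;
\item \emph{multiplicative splitting}: if $sr=x+y$, there are finite sums $s=\sum_is_i$ and $r=\sum_kr_k$, and a set $V$ of pairs, with $x=\sum_{(i,k)\in V}s_ir_k$ and $y=\sum_{(i,k)\notin V}s_ir_k$.
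\end{itemize}
We call it \emph{strict} if moreover $0\ne1$, it has no zero divisors, and $xy=1$ implies $x=y=1$.
\end{defi}

The last two conditions are those found in~\cite[Section~3.4]{BKM26} to be needed for the interaction of $\bw$ and $\bd$ with promotion. By induction, additive splitting extends to any equality of two finite sums; positivity handles empty sums.

Let $\fm W$ be the set of finitely supported maps $f:W\to\Rr$. We write $|f|=\sum_wf(w)$, and $[w]$ for the map with value $1$ at $w$ and $0$ elsewhere. To \emph{refine} a finite weighted family $(m_j,g_j)_j$ is to replace each index $j$ by finitely many copies, with the same $g_j$ and with non-zero weights whose sum is $m_j$.

\begin{lem}\label{lem:refine}
Let $\Rr$ be a resource semiring, and let $\sum_jm_jg_j=\sum_{e\in E}f_e$ in $\fm W$, both sums being finite. If $E$ is empty, assume $\Rr$ strict. After refining $(m_j,g_j)_j$, one can write $g_j=\sum_eg_{j,e}$ with $\sum_jm_jg_{j,e}=f_e$ for every $e$. If $\Rr$ is strict, the support of $g_{j,e}$ is contained in that of $f_e$.
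\end{lem}

\begin{proof}
The last claim and the case $E=\emptyset$ follow from positivity and the absence of zero divisors. The case $|E|=1$ is trivial. Further refinement preserves the equations already obtained, so by induction it suffices to treat $E=\{1,2\}$.

For each of the finitely many $w$ in the supports, additive splitting gives $m_jg_j(w)=v_{j,w,1}+v_{j,w,2}$ with $\sum_jv_{j,w,e}=f_e(w)$. Apply multiplicative splitting to this equation, and for each $i$ group the $r_k$ according to whether $(i,k)\in V$. We obtain $m_j=\sum_is_i$, and for each $i$ a decomposition $g_j(w)=r_{i,1}+r_{i,2}$, such that $\sum_is_ir_{i,e}=v_{j,w,e}$.

For fixed $j$, these finitely many decompositions of $m_j$ have a common refinement, by additive splitting. Its non-zero pieces are the new weights. On a piece which lies in $s_i$ for the decomposition attached to $w$, define the value of the $e$th summand at $w$ to be $r_{i,e}$. Distributivity gives the required equations.
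\end{proof}

This lemma answers the question ending~\cite[Section~3.4]{BKM26}: the equation asked about needs no additional hypothesis. In that model $\oc W=\fm W$, the map $\bc$ is addition, the digging $\p$ relates $\sum_gF(g)g$ to $F$, and $\mathsf m$ relates the two marginals of $\sigma$ to $\sigma$. The functor $\oc$ sends a function to the corresponding direct image.

\begin{prop}\label{prop:third}
The equation $\bc;\p=(\p\otimes\p);\mathsf m;\oc\bc$ holds for every resource semiring.
\end{prop}

\begin{proof}
The left side relates $(f_1,f_2)$ to $F$ when $f_1+f_2=\sum_gF(g)g$. The right side does so when $F$ is the direct image under addition of some $\sigma\in\fm{\oc W\times\oc W}$ with $f_e=\sum\sigma(g_1,g_2)g_e$ for $e=1,2$. The second condition implies the first by distributivity. The converse is Lemma~\ref{lem:refine}, with $\sigma=\sum_jm_j[(g_{j,1},g_{j,2})]$.
\end{proof}

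\subsection{Interpretation of proofs}
A \emph{relational model} of $\DBp$ consists of a strict resource semiring $\Rr$, a semiring morphism $h:\Rr\to\Sr$, and a non-empty set $\sem X=\sem{X^\bot}$ for each atom. The connectives and rules of $\MALL$ have their usual relational interpretation, and
\[ \sem{\oc_xA}=\sem{\wn_xA}=\{f\in\fm{\sem A}\mid h(|f|)\le x\}. \]
For $\Rr=\Sr$ and $h=\id$, these are the exponentials of~\cite[Section~3.4]{BKM26}. Every $\Sr$ has a relational model with $\Rr=\N$, the \emph{multiset model}, where $\sem{\oc_xA}$ consists of the finite multisets of size at most $\fl x$.

A proof denotes a set of tuples, its \emph{points}. The rules $\w$ and $\bw$ introduce the component $0$. The rules $\ct$ and $\bc$ add two components. The rules $\der$ and $\bd$ change $b$ into $[b]$. The rules $\der_I$, $\bd_I$ and $\lambda$ change nothing, $\zero$ is empty, and $+$ is union. For a proof $\pi$ of $\vdash\wn_{\vec s}\,\Gamma,A$, let
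\[ \pi^\dagger=\Bigl\{\Bigl(\sum_jm_j\gamma_j,\sum_jm_j[c_j]\Bigr)\Bigm|\text{finitely many }m_j\in\Rr\text{ and }(\gamma_j,c_j)\in\sem\pi\Bigr\}. \]
The remaining rules are interpreted by
\begin{align*}
\sem{\p_t(\pi)}&=\{(\gamma,f)\in\pi^\dagger\mid h(|f|)\le t\},\\
\sem{\sub(\pi,\rho)}&=\{(\alpha,(\gamma_a)_a)\mid\exists(\alpha,(f_a)_a)\in\sem\rho,\ \forall a,\ (\gamma_a,f_a)\in\pi^\dagger\},\\
\sem{\inv(\rho)}&=\Bigl\{(\alpha,(b_l)_l,(f_i)_i)\Bigm|\forall i,\ h(|f_i|)\le x_i,\ \ \Bigl(\alpha,\Bigl(\sum_{o(l)=a}[b_l]+\sum_{o(i)=a}f_i\Bigr)_a\Bigr)\in\sem\rho\Bigr\}.
\end{align*}
These respect the grades, since $h(|g_j|)\le s$ for all $j$ implies $h(|\sum_jm_jg_j|)\le h(\sum_jm_j)\,s$.

Call two grades \emph{equivalent} if each is below the other. We say that $\Sr$ is \emph{locally finite} if each grade has finitely many grades below it, up to equivalence.

\begin{thm}\label{thm:rel}
Let $\Sr$ be any grading semiring.
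\begin{enumerate}
\item In every relational model, $\sem\pi$ is the union of the sets $\sem{\pi'}$, for $\pi'$ a normal form of $\pi$. Each finite subset of $\sem\pi$ is contained in one of them.
\item If $\Sr$ is locally finite, there is a policy whose steps preserve the interpretation in all relational models.
\end{enumerate}
\end{thm}

We first examine one step.

\begin{lem}\label{lem:step}
The steps other than \textup{(I5)} and \textup{(I6)} preserve the interpretation. For these two, the interpretation of the redex is the union of the sets $\sem{\theta_\kappa}$ over all choices $\kappa$.
\end{lem}

\begin{proof}
We use two consequences of positivity and discreteness. A sum in $\fm W$ is $0$ only if all its terms are $0$. It is $[b]$ only if one term is $[b]$ and the others are $0$.

Group~1, (S1), (I1) and (I2) follow by unfolding the definitions. In the promotion case of (C4), the bound $h(|f|)\le x$ is automatic for a point of $\rho$. The steps (I3) and (I4) follow from the two facts above, since $[b]\in\sem{\wn_{x_i}B}$ exactly when $1\le x_i$.

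The same facts show that $(\gamma,0)\in\pi^\dagger$ exactly when $\gamma=0$, and that $(\gamma,[c])\in\pi^\dagger$ exactly when $(\gamma,c)\in\sem\pi$. Additive splitting at each $c$ shows that $(\gamma,f'+f'')\in\pi^\dagger$ exactly when $\gamma=\gamma'+\gamma''$ with $(\gamma',f'),(\gamma'',f'')\in\pi^\dagger$. This proves (S2) and (S3).

In what follows, we view the tuple of marked components of a point as one element of $\fm W$, where $W$ is the disjoint union of the sets concerned.

\emph{Step \textup{(S4)}.} The reduct is contained in the redex because $\pi^\dagger$ is closed under linear combinations. Conversely, a point of the redex is given by points $(\alpha_j,g_j,c_j)$ of $\rho_0$ with weights $m_j$, where $h(\sum_jm_j)\le t$, and by points $(\gamma_e,b_e)$ of $\pi$ with weights $n_e$, each attached to a marked occurrence, such that $\sum_jm_jg_j=\sum_en_e[b_e]$. After refining, Lemma~\ref{lem:refine} gives $g_j=\sum_en_{j,e}[b_e]$ with $\sum_jm_jn_{j,e}=n_e$. The weights $(n_{j,e})_e$ turn the $j$th point of $\rho_0$ into a point of $\sub(\pi,\rho_0)$. Promoting these points with weights $m_j$ gives back the point of the redex.

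\emph{Step \textup{(I5)}.} Each $\sem{\theta_\kappa}$ is contained in the redex, by adding up the components. A point of the redex comes with an equation $g'+g''=\sum_l[b_l]+\sum_if_i$, over the outputs of $a$. Additive splitting, applied pointwise, divides each term of the right side between $g'$ and $g''$. Each $[b_l]$ goes entirely to one side, and $f_i=f_i'+f_i''$. Take $x_i'=h(|f_i'|)$ and $x_i''=h(|f_i''|)$.

\emph{Step \textup{(I6)}.} A point of $\theta_\kappa$ is built from weighted points of the $\eta_j$, hence from weighted points of $\rho_0$. The image under $h$ of their total weight is at most $\sum_jt_j\le t$. They therefore form a point of $\p_t(\rho_0)$, whose marked components are the required sums of outputs. So $\sem{\theta_\kappa}$ is contained in the redex.

Conversely, a point of the redex is given by points $(\alpha_j,g_j,c_j)$ of $\rho_0$ with weights $m_j$ such that
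\[ h\Bigl(\sum_jm_j\Bigr)\le t,\qquad\sum_jm_jg_j=\sum_{l\in L}[b_l]+\sum_{i\in I}f_i. \]
Refine this family and write $g_j=\sum_lg_{j,l}+\sum_ig_{j,i}$ as in Lemma~\ref{lem:refine}. Let $J$ be the new set of indices. Since $\sum_jm_jg_{j,l}=[b_l]$ and $\Rr$ is strict, exactly one index $j=\varphi(l)$ has $g_{j,l}\ne0$, and for it $m_j=1$ and $g_{j,l}=[b_l]$. Put $t_j=h(m_j)$ and $u_{j,i}=h(|g_{j,i}|)$. Then $\sum_jt_ju_{j,i}=h(|f_i|)\le x_i$, so~\eqref{eq:choice} holds. The tuple $(\alpha_j,(b_l)_{\varphi(l)=j},(g_{j,i})_i,c_j)$ is a point of $\eta_j$, and with weight $m_j$ it gives a point of $\eta_j'$. Adding these points gives the point of the redex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
The interpretation of each rule is monotone, and each point of a conclusion comes from finitely many points of the premises. By Lemma~\ref{lem:step}, a step can only shrink the interpretation, and any redex can be reduced so as to keep a given finite set of points. Strong normalisation gives~(1).

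For~(2), fix a representative of each class of grades. Replacing grades by equivalent ones changes neither the inequalities nor the interpretations. In (I5), let $K$ list all the choices made of representatives. It is finite, since $x_i',x_i''\le x_i$.

In (I6), let $r_a$ be the grade of the marked occurrence $a$ in $\rho_0$. The choice built in Lemma~\ref{lem:step} has $u_{j,i}\le r_{o(i)}$. Replace each $u_{j,i}$ by its representative. Then merge the indices outside $\varphi(L)$ which have the same vector $(u_{j,i})_i$, adding their grades $t_j$. This preserves~\eqref{eq:choice} and loses no point, as $\eta_j^\dagger$ is closed under sums. Finally replace these $t_j$, which are below $t$, by representatives. Up to renaming $J$, there are finitely many choices of the resulting form, and their list $K$ does not depend on the model.
\end{proof}

\begin{rem}
Local finiteness holds for $\N$, for $\N[T]$ and for finite semirings. For the natural preorder it depends only on the sum. It holds for the monoid of non-zero linear differential operators with constant coefficients under composition, since a non-zero polynomial has finitely many divisors up to scalars. So Theorem~\ref{thm:rel}(2) applies to any semiring with this additive monoid.
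\end{rem}

\section{An exact criterion for cut elimination}\label{sec:exact}

We now ask when a proof has the same meaning as a single cut-free proof. We compare a strong and a weak sense of this question.

\subsection{Two notions of equivalence}
Let $\Lc$ be a model of $\DiLL$. Write $\der^k:\oc A\to A^{\otimes k}$ for the $k$-ary contraction followed by $k$ derelictions, and $\bd^k:A^{\otimes k}\to\oc A$ for the dual construction. Thus $\der^0=\w$ and $\bd^0=\bw$. The Taylor operators~\cite{Ehr18} are
\[ H_k=\frac1{k!}\,\der^k;\bd^k,\qquad T_n=\sum_{0\le k\le n}H_k. \]
We put $T_\infty=\id$, and $H_n=T_n=0$ for $n<0$.

\begin{defi}
The interpretation $\sem\pi_\Lc$ of a proof of $\DBp$ is defined as for $U(\pi)$, except that $\p_t$ is interpreted by the promotion followed by $T_{\fl t}$.
\end{defi}

Some truncation is needed. The proof $\cut(\bd_I(\id_{\oc_0X}),\der(\id_X))$ of $\vdash\wn_0X^\bot,X$ erases to a dereliction, but every cut-free proof of this sequent denotes $0$ unless $1\le0$.

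The weak notion mentions no model. Call a sequent \emph{basic} if it is built from atoms and their negations by $\otimes$ and $\parr$. A cut-free proof of a basic sequent expands, by multilinearity, into a positive combination of proofs of multiplicative linear logic. It is \emph{non-zero} if this combination is not empty. A proof of a basic sequent \emph{succeeds} if it has a non-zero normal form for $\lto$. A \emph{test} $C$ is a proof of a basic sequent with a hole. Two proofs $\pi,\pi'$ of the same sequent are \emph{observationally equivalent} if, for every test, $C[\pi]$ succeeds exactly when $C[\pi']$ does.

A cut-free proof of a basic sequent is non-zero exactly when it has a point. By Theorem~\ref{thm:rel}(1), in any relational model,
\begin{equation}\label{eq:adequacy}
C[\pi]\text{ succeeds}\iff\sem{C[\pi]}\ne\emptyset.
\end{equation}
Hence equality in any one relational model implies observational equivalence.

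\begin{thm}\label{thm:main}
For a grading semiring $\Sr$, the following are equivalent.
\begin{enumerate}
\item $\Sr$ has the square root property.
\item There is a strongly normalising and confluent procedure which rewrites each proof $\pi$ of $\DBp$ into a cut-free proof $\pi'$, with $\sem\pi_\Lc=\sem{\pi'}_\Lc$ in every model $\Lc$ of $\DiLL$.
\item In the multiset model, each proof has the interpretation of a cut-free proof of the same sequent.
\item Each proof is observationally equivalent to a cut-free proof.
\end{enumerate}
\end{thm}

In sets and relations, $T_n$ is the identity restricted to the multisets of size at most $n$. So for this $\Lc$, the set $\sem\pi_\Lc$ is the interpretation in the multiset model, and (2) implies (3). By~\eqref{eq:adequacy}, (3) implies (4). The next two subsections prove the other implications.

\subsection{Sufficiency of the square root property}
We need three lemmas about a model $\Lc$. A morphism $v$ into $\oc A$, or out of $\oc A$, has \emph{degree at most $n$} if $v;T_n=v$, or $T_n;v=v$. By duality, this applies to each occurrence of a $\oc$-formula or $\wn$-formula in the conclusion of a proof. Let $\partial=(\bd\otimes\id);\bc$.

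\begin{lem}\label{lem:taylor}
We have $\partial;T_n=(\id\otimes T_{n-1});\partial$. For finite $n$, a morphism into $\oc A$ has degree at most $n$ exactly when it has the form $\sum_{k\le n}v_k;\bd^k$. A morphism out of $\oc A$ has degree at most $n$ exactly when it has the form $\sum_{k\le n}\der^k;v_k$.
\end{lem}

\begin{proof}
By (E1), $\partial;\der^k$ is a sum of $k$ terms, each of which is $\id\otimes\der^{k-1}$ followed by a permutation. Since $\bd^k=(\id\otimes\bd^{k-1});\partial$ is symmetric, we get $\partial;H_k=(\id\otimes H_{k-1});\partial$, and the first claim follows.

Moreover $\bw;H_k$ is $\bw$ for $k=0$, and $0$ otherwise. By induction on $l$, the morphism $\bd^l;H_k$ is $\bd^l$ for $k=l$, and $0$ otherwise. As (E1) is self-dual, $H_k;\der^l$ is $\der^l$ for $k=l$, and $0$ otherwise. So the stated forms have degree at most $n$. The converse is the definition of $T_n$.
\end{proof}

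\begin{lem}\label{lem:degree}
Let $\pi$ be cut-free. At each formula $\oc_xA$ or $\wn_xA$ of its conclusion, $\sem\pi_\Lc$ has degree at most $\fl x$.
\end{lem}

\begin{proof}
We may assume $x$ finite, and we argue by induction on $\pi$. Composition with $T_n$ at a side formula commutes with every ordinary rule other than promotion. For the principal formula of $\w,\bw,\der,\bd,\der_I,\bd_I$, use Lemma~\ref{lem:taylor}. For $\ct$ and $\bc$, degrees add, because $\ct;(\der^k\otimes\der^l)=\der^{k+l}$ and dually; we conclude by~\eqref{eq:floor}. The principal formula of $\p_t$ has degree at most $\fl t$, since $T_{\fl t}$ is idempotent.

There remains a context formula of $\p_t(\pi_0)$ with finite grade $tr$. Suppose $t$ is finite. The promotion followed by $H_k$ consists of $k$ coderelicted and cocontracted copies of $\pi_0$, with contracted contexts and coefficient $1/k!$. For $k=0$ the degree at our formula is $0$. For $1\le k\le\fl t$, the grade $r\le tr$ is finite, and the degree is at most $k\fl r\le\fl{tr}$.

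Suppose $t$ is infinite. Then $\fl r=0$, for otherwise $t\le tr$. By induction, $\sem{\pi_0}_\Lc$ factors through a weakening at this formula. So does its promotion, which therefore has degree $0$ there.
\end{proof}

We interpret $\inv$ and $\sub$ in $\Lc$ by the ungraded cuts they stand for, without truncation. The next lemma is a form of Fa\`a di Bruno's formula. Subscripts indicate the linear and exponential outputs.

\begin{lem}\label{lem:faa}
In $\Lc$, for the untruncated promotion $\p$ and with contexts contracted,
\[ \inv_{L,I}(\p(\rho))=\sum_{Q}\bc\Bigl(\bigl(\bd(\inv_{\beta,I}(\rho))\bigr)_{\beta\in Q},\ \p(\inv_{\emptyset,I}(\rho))\Bigr), \]
where $Q$ ranges over the partitions of $L$ into non-empty blocks.
\end{lem}

\begin{proof}
We use induction on $L$, for all $I$. The case $L=\emptyset$ is (E2). To add a linear output $l$, apply the formula with one more exponential output of the same origin, and precompose this output with $\bd$. By (E1), we get a sum in which one copy of the output receives $\bd$ and the others receive $\bw$. If that copy belongs to a block $\beta$, then $l$ joins $\beta$. If it belongs to the promotion, (E3) creates the block $\{l\}$. The copies which receive $\bw$ disappear, by (E2) and the unit law. Each partition of $L\cup\{l\}$ arises exactly once.
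\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
We adjust the reduction so that \emph{all exponential outputs of inversions have infinite grades}.

In the cases $\bc$ and $\bd_I$ of (C4), let $F$ be the set of outputs $i$ with $x_i$ finite. Replace the inversion of $\rho$ by
\begin{equation}\label{eq:expand}
\sum_{(k_i)_{i\in F},\ 0\le k_i\le\fl{x_i}}\ \frac1{\prod_{i\in F}k_i!}\ \rho_{(k_i)}.
\end{equation}
Here $\rho_{(k_i)}$ is the inversion of $\rho$ in which each $i\in F$ is replaced by $k_i$ linear outputs; these are then derelicted, contracted and raised to the grade $x_i$. This is possible because $k_i\le x_i$. The interpretation of~\eqref{eq:expand} is that of the original inversion, composed with $T_{\fl{x_i}}$ at each output $i$.

Next we fix a policy. For a redex (I5) or (I6), choose an infinite $z$ such that $z^2\le x_i$ for all $i\in I$, and also $z^2\le t$ in (I6) if $t$ is infinite. When there is no such constraint, $z$ will not be used.
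\begin{itemize}
\item In (I5), take one choice for each assignment of the linear outputs, with $x_i'=x_i''=z$. Indeed $2z\le z^2\le x_i$.
\item In (I6), take one choice for each partition $Q$ of $L$ into $q\le\fl t$ blocks. Put $J=Q\sqcup\{*\}$, let $\varphi$ send $l$ to its block, and put $u_{j,i}=z$. It remains to define $t_*$.

If $t$ is finite, let $t_*$ be the integer $\fl t-q$. Then $\sum_jt_j=\fl t\le t$ and $\fl t\,z\le z^2\le x_i$.

If $t$ is infinite, let $t_*$ be infinite with $t_*^2\le z$. Then $\sum_jt_j=q+t_*\le2t_*\le t_*^2\le z\le t$, and $\sum_jt_jz\le z^2\le x_i$.

In both cases~\eqref{eq:choice} holds, and $\fl{t_*}=\fl t-q$.
\end{itemize}
The term~\eqref{eq:expand} is built from $\rho$ by $\inv$ and ordinary symbols. So the proof of Theorem~\ref{thm:sn} applies, and the procedure is strongly normalising and confluent. We may therefore compute the normal form by always reducing a topmost non-ordinary rule. It suffices to check that such a step, whose premises are cut-free, preserves $\sem{\cdot}_\Lc$.

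The steps (C1)--(C3), (S1)--(S4), (I1) and (I2) follow from the equations of linear logic and from bilinearity. In (S4), both sides carry the same truncation on the principal formula. In (C4), the cases $\bw$ and $\bd$ hold by definition of $\inv$. In the cases $\bc$ and $\bd_I$, the operator $T_{\fl{x_i}}$ inserted by~\eqref{eq:expand} is absorbed by $\pi_i$, by Lemma~\ref{lem:degree}. In the case $\p_x$, the operator $T_{\fl x}$ which disappears is absorbed by $\rho$, by the same lemma.

The steps (I3), (I4) and (I5) are the equations (E1) for $\w$, $\der$ and $\ct$ against a cocontraction of coderelictions and identities. In (I4) no term is omitted, since $1\le x_i$ for all $i$.

For (I6), compose the formula of Lemma~\ref{lem:faa} with $T_{\fl t}$ on the principal formula. By Lemma~\ref{lem:taylor}, in a term with $q$ blocks this operator moves onto the promotion and becomes $T_{\fl t-q}$. The term vanishes if $q>\fl t$. Otherwise it is $\sem{\theta_\kappa}_\Lc$ for the choice attached to $Q$.
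\end{proof}

\subsection{Necessity of the square root property}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(4)\Rightarrow(1)$]
We work in the multiset model. Let $x$ and $y$ be infinite, and let $\Theta$ be the proof
\[
\infer[\cut]{\vdash\wn_xX^\bot,\oc_y\oc_yX}
{\infer[\bd_I]{\vdash\wn_xX^\bot,\oc_{x+y^2}X}{\infer[\id]{\vdash\wn_xX^\bot,\oc_xX}{}}
&
\infer[\der_I]{\vdash\wn_{x+y^2}X^\bot,\oc_y\oc_yX}{\infer[\p_y]{\vdash\wn_{y^2}X^\bot,\oc_y\oc_yX}{\infer[\id]{\vdash\wn_yX^\bot,\oc_yX}{}}}}
\]
Its points are all the pairs $(g_1+\dots+g_k,[g_1,\dots,g_k])$. Call a pair $(f,G)$ a \emph{$k$-square} if $f$ has size $k^2$ and $G$ consists of $k$ multisets of size $k$.

For $k\ge1$, define a test $C_k$ by two cuts. Cut $\wn_xX^\bot$ against the cocontraction of $k^2$ coderelicted axioms, raised to the grade $x$. Cut $\oc_y\oc_yX$ against the proof of $\vdash\wn_y\wn_yX^\bot,X^{\otimes k^2}$ obtained as follows from a tensor of $k^2$ axioms: derelict each $X^\bot$, contract them in $k$ groups of $k$ and raise to $y$; then derelict the $k$ groups, contract them and raise to $y$. By~\eqref{eq:adequacy}, $C_k[\pi]$ succeeds exactly when $\sem\pi$ contains a $k$-square. So by~(4) there is a cut-free proof $\pi$ of $\vdash\wn_xX^\bot,\oc_y\oc_yX$ which has a $k$-square for every $k$.

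Each formula in $\pi$ has one of the forms $X$, $X^\bot$, $\wn_rX^\bot$, $\oc_rX$, $\oc_t\oc_yX$. Call \emph{outer} the coderelictions and promotions of $\pi$ which introduce a formula $\oc_t\oc_yX$. Every sequent below an outer rule contains a formula of this form, and no premise of a promotion can contain one. So no promotion lies below an outer rule. Consequently, for each $(f,G)\in\sem\pi$, the multiset $G$ is a sum of contributions of outer rules, each rule being used at most once.

An outer codereliction contributes one element to $G$. Consider an outer promotion $\p_t$, with premise $\vdash\wn_{r_1}X^\bot,\dots,\wn_{r_n}X^\bot,\oc_yX$. It contributes at most $\fl t$ elements. By induction on cut-free proofs, each point has as many entries at positions $X$ as at positions $X^\bot$, counted with multiplicity. So each element contributed has size at most $\sum_i\fl{r_i}$.

Suppose that in each outer promotion either $t$ is finite or all the $r_i$ are. As $\pi$ is finite, there is then an $N$ such that every such $G$ has at most $N$ elements of size greater than $N$. This excludes $k$-squares for $k>N$. Hence some outer promotion has $t$ and some $r=r_i$ both infinite. Below this rule, the grades of $\oc_t\oc_yX$ and $\wn_{tr}X^\bot$ are changed only by $\bc$, $\bd_I$, $\ct$ and $\der_I$, so they can only increase. We have proved:
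\[ \text{for all infinite }x,y,\text{ there are infinite }t,r\text{ with }t\le y\text{ and }tr\le x. \]
Since $t\le tr$, any two infinite grades have an infinite common lower bound. Let $u$ be one for $x$ and $y$. The statement above, applied to $(u,u)$, gives infinite $t,r$ with $tr\le u$. An infinite common lower bound $z$ of $t$ and $r$ then satisfies $z^2\le u$, so $z^2\le x$ and $z^2\le y$.
\end{proof}

By Example~\ref{exa:root}, additive splitting is not necessary for the conditions of Theorem~\ref{thm:main}. Nor are all the conditions of Definition~\ref{def:res} together sufficient.

\begin{cor}\label{cor:counter}
There is a commutative strict resource semiring $\Pol$ such that, for $\Sr=\Pol$, some proof is observationally equivalent to no cut-free proof. In particular no cut elimination preserves the relational model with $\Rr=\Sr=\Pol$.
\end{cor}

\begin{proof}
Order the ring $\mathbb Z+T\,\Q[T]$ by the sign of the leading coefficient, and let $\Pol$ be its set of non-negative elements. The induced total order is the natural one, and $1$ is the least positive element. So $\Pol$ is positive and discrete, and satisfies the strictness conditions. If $x_1+x_2=y_1+y_2$ and, say, $x_1\le y_1$, the matrix with rows $(x_1,0)$ and $(y_1-x_1,y_2)$ is a splitting.

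Let $sr=x+y$. If $y=0$, the splitting is trivial. Otherwise $r>0$ and $x<sr$. Let $q_0$ be the quotient of $x$ by $r$ in $\Q[T]$, with its constant term removed. Then $x-q_0r$ has degree at most that of $r$, so $nr\le x-q_0r<(n+1)r$ for some $n\in\mathbb Z$. With $q=q_0+n$, we get $x=qr+e$, where $0\le e<r$ and $0\le q\le s-1$. The decompositions $s=q+1+(s-q-1)$ and $r=e+(r-e)$ give a splitting, since $x=qe+q(r-e)+1\cdot e$.

The infinite grades of $\Pol$ are its non-constant elements. So $T$ is infinite, and the square of an infinite grade is never below $T$. We conclude by Theorem~\ref{thm:main} and~\eqref{eq:adequacy}.
\end{proof}

\section{Conclusion}

Promotion and the indexed (co)derelictions are compatible. The latter in fact remove the need for splitting conditions on the grades, because they turn equations between grades into inequalities. The only obstruction to a meaning-preserving cut elimination with finite sums lies in the infinite grades, and it is described exactly by the square root property.

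\subsection{Related work}
The rules of $\DB$, the derived rule $\bc^\bot$, and the idea of splitting one promotion into several cocontracted ones come from~\cite{BKM26}, which also mentions the possibility of summing over splittings. Lemay and Vienney~\cite{LV23} give a sequent calculus and a categorical semantics for a graded differential logic with promotion but without $\der_I$ and $\bd_I$. Their bialgebra law is a sum over exact splittings, for cancellative semirings in which each element has finitely many decompositions.

The exponentials $\fm W$ are due to Carraro, Ehrhard and Salibra~\cite{CES10}, who obtain models of $\DiLL$ from their closely related multiplicity semirings. Lemma~\ref{lem:refine} and Proposition~\ref{prop:third} adapt their splitting arguments to resource semirings. Grading such a model by a second semiring is due to Breuvart and Pagani~\cite{BP15}.

The rule $\inv$ combines the substitution and the partial derivative of the differential $\lambda$-calculus~\cite{ER03}, and $\sub$ is a form of Gentzen's multicut. Giving priority to one side of a cut in order to obtain confluence is familiar from~\cite{DJS97}. Path orders have been used for cut elimination before, for instance in~\cite{DP98}.

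\subsection{Other perspectives}
Our reduction never permutes two cuts. Two bracketings of a composition may therefore have different normal forms, although under Theorem~\ref{thm:main}(2) these are equal in every model. A presentation by proof nets would be the natural place to strengthen this. We have also not addressed the problem, raised in~\cite{BKM26}, of finding an analytically meaningful product on differential operators and a higher-order model indexed by them. By Theorem~\ref{thm:rel}(2), cut elimination places no constraint on such a product for non-zero operators with constant coefficients.

\end{document}
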